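\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\hR}{\widehat{\mathbb R}}
\newcommand{\bH}{\overline{\mathbb H}}
\newcommand{\DD}{\mathcal D}
\newcommand{\WW}{\mathcal W}
\newcommand{\FF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\mathop{\rm Re}}
\renewcommand{\Im}{\mathop{\rm Im}}
\renewcommand{\tilde}{\widetilde}

\title{Phase diagrams of equilibrium measures in external fields created by point charges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper deals with equilibrium measures on the real axis in the field of attracting and repelling charges located off the axis. For the logarithmic kernel, one attractor, one repellent and the weakly admissible mass, Orive, S\'anchez Lara and Wielonsky proved that the support goes through three phases as the repulsion grows. We determine all possible phase diagrams for any number $n$ of charges and any Riesz kernel with $-1<s<1$, the logarithmic kernel included. During the whole evolution, at most $n-1$ gaps open and at most $n-1$ components disappear on the extended real line. Conversely, every alternating sequence of transition values allowed by this bound is realized exactly. For a pair of charges, we obtain the three phases and both thresholds in closed form for all $s$. We also treat all smaller masses, and show that a two-cut phase exists precisely when the strength of the repellent lies in an interval, at whose left end a type III singularity occurs. This settles a question raised by the same authors.
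\end{abstract}

\section{Introduction}

Fix $s\in(-1,1)$, and let
$$k(z)=\frac1{s|z|^{s}}\quad(s\neq0),\qquad k(z)=-\log|z|\quad(s=0),\qquad V^\nu(z)=\int k(z-x)\,d\nu(x).$$
We consider external fields on the real axis created by finitely many charges at distinct points of the upper half-plane $\HH$,
\begin{equation}\label{field}
Q(x)=-\sum_j\gamma_j\,k(x-z_j),\qquad \gamma_j\in\R,\qquad T=\sum_j\gamma_j>0 .
\end{equation}
The point $z_j$ is an attractor if $\gamma_j>0$ and a repellent if $\gamma_j<0$. For $0<t\le T$, the equilibrium measure $\mu$ of mass $t$ minimizes the weighted energy $\int (V^\nu+2Q)\,d\nu$ among positive measures of mass $t$ on $\R$. It is characterized by the Frostman relations
\begin{equation}\label{frost}
V^\mu+Q\ge F\quad\text{on }\R,\qquad V^\mu+Q=F\quad\text{on the support of }\mu ,
\end{equation}
with some constant $F$. The problem is called admissible if $t<T$ and weakly admissible if $t=T$. In the second case the support $S$ may be unbounded, so we regard it as a closed subset of the circle $\hR=\R\cup\{\infty\}$.

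Orive, S\'anchez Lara and Wielonsky \cite[Theorem 3.11]{OSW} studied the case $s=0$, $t=T$, with one attractor of strength $1$ and one repellent of strength $\gamma$. As $\gamma$ goes from $0$ to $1$, the support is successively the whole line, the complement of an interval, and a compact interval, with explicit thresholds $\Gamma_1<\Gamma_2$. They left the masses $t<T$ aside, and suggested in \cite[Remark 3.2]{OSW} that a two-cut phase appears beyond a value $\tilde\Gamma_0$ of $\gamma$ at which a type III singularity occurs.

Their method, like that of \cite{MOR,OS}, combines the dynamical approach of \cite{BR} with an algebraic equation for the Cauchy transform of $\mu$. That equation bounds the number of intervals in $S$ at each fixed value of the parameters; see \cite{OS}, where the case of two attractors is also solved. No such equation is available for $s\ne0$. For $0<s<1$, Benko, Dragnev and Orive \cite{BDO} proved that a single attractor produces an interval. In higher dimensions, pairs of charges on a common vertical axis were studied in \cite{DOSW,OW}. Recently Duan \cite{Du} and Oliveira \cite{Ol} obtained, for $s>0$, the sharp bound on the number of critical points of the field \eqref{field} itself; see also \cite{BKLNZ}. To our knowledge, the evolution of the support has not been described for a general number of charges, even when $s=0$, and the sharp bound on the number of intervals was not known for $s\neq0$.

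Our aim is to remove the restrictions of \cite{OSW} on the number of charges, on the kernel and on the mass. We extend the total potential to $\HH$ as a generalized axially symmetric potential \cite{We,CS} with poles at the charges, and study the regions where it has constant sign. The use of such regions to count contact intervals goes back to Lewy \cite{Le}. Relations between poles and boundary extrema are classical \cite{Mo}, and planar topological arguments also underlie \cite{BKLNZ,Du,Ol}. The additional point here is that the count applies to a whole monotone family of equilibrium problems at once.

The paper is organized as follows. Section 2 contains the main results, Theorems \ref{thm:main} and \ref{thm:converse}, which classify the phase diagrams for any number of charges. Section 3 concerns a pair of charges. Theorem \ref{thm:pairT} extends the phase diagram of \cite{OSW} to all $s$, and Theorem \ref{thm:pairt} treats $t<T$ and answers the question above. We do not obtain closed formulas for $\tilde\Gamma_0$, nor for the densities after the first transition when $s\ne0$. The potential theory used throughout is collected in Section 4, which is independent of Sections 2 and 3.

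\section{External field created by a finite number of charges: The phase diagrams}

Let $P_\zeta(x)=c_s(\Im\zeta)^{1-s}|x-\zeta|^{s-2}$ be the density of the balayage of $\delta_\zeta$ onto $\R$. The field \eqref{field} equals $-V^\eta$ on $\R$, where $\eta=\sum\gamma_jP_{z_j}$ is the signed equilibrium measure. Thus the problem depends only on $\eta$ and on
$$\kappa=T-t\ge0 .$$
We use two extensions of $V^\mu+Q-F$ to $\bH=\HH\cup\hR$,
$$v=V^{\mu-\eta}-F,\qquad u=V^\mu-\sum_j\gamma_jN(\cdot,z_j)-F,$$
where $N$ is the kernel \eqref{defN}. We call $u$ the {\it total potential} and $K=\{x\in\hR:u(x)=0\}\supset S$ the {\it contact set}. In the sense of Section \ref{sec:min}, the charges of $v$ and $u$ are
$$\mu-\eta+\kappa\delta_\infty\qquad\text{and}\qquad\mu-\sum_j\gamma_j\delta_{z_j}+\kappa\delta_\infty .$$
Accordingly, when $t<T$, we regard $\infty$ as a repellent of strength $\kappa$.

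A {\it system of $n$ charges} consists of attractors in $\HH$ of total strength $1$ and repellents in $\HH\cup\{\infty\}$ of total strength $1$, placed at $n$ distinct points. Let $\alpha$ and $\rho$ be the balayages of the attractors and of the finite repellents, and let $\kappa_0=1-\rho(\R)$ be the strength at $\infty$. We multiply all the repellents by $\gamma\in[0,1]$, that is, we take
$$\eta_\gamma=\alpha-\gamma\rho,\qquad Q_\gamma=-V^{\eta_\gamma},\qquad\kappa=\gamma\kappa_0,\qquad t=1-\gamma,$$
and write $\mu_\gamma,S_\gamma,K_\gamma,u_\gamma,v_\gamma$ for the corresponding objects. The system is weakly admissible if $\kappa_0=0$. Up to a constant factor, every problem with $0<t\le T$ and at least one repellent, possibly at $\infty$, belongs to such a family.

\begin{theorem}\label{thm:main}
Let $-1<s<1$. For every system of $n$ charges there is a continuous function $\Gamma:\hR\to[0,1]$ such that
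$$K_\gamma=\{\Gamma\ge\gamma\},\qquad S_\gamma=\overline{\{\Gamma>\gamma\}},\qquad 0\le\gamma<1 .$$
It has the following properties.
\begin{itemize}
\item[(i)] $\Gamma$ has $m$ local minima and $m$ local maxima, with $1\le m\le n-1$, and it is strictly monotone between consecutive extrema.
\item[(ii)] The maximum of $\Gamma$ is $1$, and it is attained exactly at the global minimizers of $Q_1$ on $\hR$. If $\kappa_0=0$, then $\Gamma\le\alpha/\rho$ and $\min\Gamma=\inf(\alpha/\rho)$. If $\kappa_0>0$, then $\Gamma(\infty)=0$.
\end{itemize}
\end{theorem}

Thus the endpoints of $S_\gamma$ move continuously and strictly monotonically. A gap opens at each local minimum of $\Gamma$, and a component shrinks to a point at each local maximum. We call the cyclic sequence $(g_1,G_1,\dots,g_m,G_m)$ of minimum and maximum values the {\it phase diagram} of the system. The next theorem shows that the bound $m\le n-1$ is the only restriction on it.

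\begin{theorem}\label{thm:converse}
Let $-1<s<1$. A cyclic sequence $(g_1,G_1,\dots,g_m,G_m)$ is the phase diagram of a weakly admissible system of at most $n$ charges if and only if $m\le n-1$ and
\begin{equation}\label{alt}
0<g_i<\min(G_{i-1},G_i)\quad(i\bmod m),\qquad\max_iG_i=1 .
\end{equation}
Each such sequence is realized by one attractor and $m$ repellents.
\end{theorem}

\begin{remark}
For a field \eqref{field} with $n\ge2$ charges, the support therefore has at most $n-1$ components in $\hR$ if $t=T$, which is sharp, and consists of at most $n$ intervals if $t<T$. For a weakly admissible system, $S_\gamma$ contains a neighborhood of $\infty$ when $\gamma<\Gamma(\infty)$ and is bounded when $\gamma>\Gamma(\infty)$. By (ii), a phase with bounded support exists if and only if $Q_1$ takes a negative value. The sufficient condition for compactness in \cite[Theorem 2.1]{OSW} corresponds to the inequality $\Gamma\le\alpha/\rho$ at $\infty$.
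\end{remark}

\subsection{Counting the transitions}

\begin{lemma}\label{lem:nodal}
Let $u$ be a total potential. In $\bH$, every component of $\{u>0\}$ contains a repellent, every component of $\{u<0\}$ contains an attractor, and every zero of $u$ lies in the closure of $\{u<0\}$.
\end{lemma}
\begin{proof}
The function $u$ is not constant, since it equals $-\infty$ at the attractors. Away from the attractors its charge is nonnegative, so by Lemma \ref{lem:min} it has no other local minimum. This gives the last two assertions. On a component of $\{u>0\}$ without repellents the charge vanishes, and the same lemma prevents $u$ from attaining its maximum there.
\end{proof}

\begin{lemma}\label{lem:count}
Let $u_1,\dots,u_m$ be total potentials with the same set $Z$ of attractors, any two of which are comparable on $\bH$. Let $W$ be a set of common repellents that meets every component of each set $\{u_i>0\}$. Suppose that $x_1,y_1,\dots,x_m,y_m=y_0$ are distinct points in cyclic order on $\hR$ with
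$$u_i(x_i)>0,\qquad u_i(y_{i-1})=u_i(y_i)=0,\qquad i=1,\dots,m.$$
Then $m\le|Z|+|W|-1$.
\end{lemma}
\begin{proof}
Moving the $x_i$ slightly, we may assume that they are finite. If $\infty\in W$, all the $u_i$ are positive near $\infty$, and we replace this element of $W$ by a nearby point of $\HH$. Join $x_i$ to some $w_i\in W$ by a polygonal path in $\{u_i>0\}$ that lies in $\HH$ except for its initial point. Together with its mirror image, it forms a path $L_i$ from $\bar w_i$ to $w_i$ which meets $\hR$ only at $x_i$, and crosses it there.

The chain $L=\sum e_iL_i$, $e_i\in\mathbb Z$, is a cycle if $\sum_{w_i=w}e_i=0$ for each $w\in W$. These are $|W|$ linear conditions. No $L_i$ meets $Z$, and $|Z|-1$ further linear conditions ensure that $L$ has the same winding number around all points of $Z$. If $m\ge|Z|+|W|$, there is a nonzero solution $(e_i)$.

Among the indices with $e_i\neq0$, choose $i$ for which $u_i$ is largest. Then $u_i>0$ on the part of $L$ in $\bH$. By Lemma \ref{lem:nodal}, the winding number of $L$ takes a single value on $\{u_i<0\}$, and takes this same value at $y_{i-1}$ and $y_i$. But along the arc from $y_{i-1}$ to $y_i$ it changes exactly once, at $x_i$, by $\pm e_i$. This is a contradiction.
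\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:eq}, the closed sets $K_\gamma$ decrease from $K_0=\hR$, and
$$\Gamma(x)=\max\{\gamma\in[0,1]:x\in K_\gamma\}$$
is well defined. Thus $K_\gamma=\{\Gamma\ge\gamma\}$, and $\Gamma$ is upper semicontinuous. Part (b) of the proposition gives $\{\Gamma>\gamma\}\subset S_\gamma$. It also compares two systems:
\begin{equation}\label{ratio}
\tilde\alpha\le c\alpha,\quad\rho\le c'\tilde\rho,\quad\kappa_0\le c'\tilde\kappa_0\qquad\Longrightarrow\qquad\tilde\Gamma\le cc'\,\Gamma .
\end{equation}
Indeed, with $\gamma'=\gamma/(cc')$, we have $\tilde\eta_\gamma\le c\eta_{\gamma'}$ and $\gamma\tilde\kappa_0\ge c\gamma'\kappa_0$. Since $\log P_\zeta$ is Lipschitz on $\R$, applying \eqref{ratio} to a translate of the system gives $\Gamma(x+h)\le e^{C|h|}\Gamma(x)$. Hence $\Gamma$ is continuous on $\R$.

\smallskip
{\it Oscillations.} For $\gamma<\gamma'$, the difference $u_{\gamma'}-u_\gamma$ is nonnegative on $\hR$ and has nonnegative charge in $\HH$, so it is nonnegative on $\bH$. Suppose that $x_1,y_1,\dots,x_m,y_m=y_0$ are in cyclic order, with $\Gamma(x_i)<\min(\Gamma(y_{i-1}),\Gamma(y_i))$. Choose $\gamma_i$ strictly between these two numbers. Lemma \ref{lem:count}, applied to the $u_{\gamma_i}$ and to the set of all repellents, gives $m\le n-1$.

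Next, suppose that $\Gamma=\gamma$ on an open interval $J$. Then $\mu_{\gamma'}(J)=0$ for $\gamma'>\gamma$, so $\mu_\gamma(J)=0$ by continuity (for $\gamma=1$ this is trivial). As $u_\gamma=0$ on $J$, unique continuation \eqref{uc} gives $u_\gamma\equiv0$, which is false. Being continuous, nowhere locally constant, and with a bounded number of oscillations, $\Gamma$ is strictly monotone on each of finitely many intervals covering $\R$. In particular its level sets are finite, and $S_\gamma=\overline{\{\Gamma>\gamma\}}$ because $\mu_\gamma$ has no atoms.

\smallskip
{\it Continuity at $\infty$.} We may assume $\Gamma(\infty)>0$, so that $\kappa_0=0$. Let $0<\gamma<\gamma'<\Gamma(\infty)$. Then $\infty\in S_{\gamma'}$, so $K_{\gamma'}$ contains a half-line, and $v_{\gamma'}=V^\nu$ with $\nu=\mu_{\gamma'}-\eta_{\gamma'}$. Take $h$ small, with $1/h$ in the interior of that half-line, and put
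$$g(x)=\frac x{1+hx},\qquad \nu^g(x)=|1+hx|^{s-2}\nu(g(x)).$$
The map $\nu\mapsto\nu^g$ preserves the class $\DD$ of Section \ref{sec:bal}. Since $|x-y|=|g(x)-g(y)||1+hx||1+hy|$, we have
$$V^{\nu^g}(x)=|1+hx|^{-s}\,v_{\gamma'}(g(x)),$$
up to an additive constant when $s=0$. The right-hand side is nonnegative, and it vanishes on the support of $\mu^g_{\gamma'}$ and near $\infty$. By \eqref{asym}, $\nu^g(\R)=0$. So $\mu^g_{\gamma'}$ solves the problem with data $(\eta^g_{\gamma'},0)$, and its contact set is a neighborhood of $\infty$. As $h\to0$, $P_\zeta^g/P_\zeta\to1$ uniformly. Hence $\eta^g_{\gamma'}\le c\eta_\gamma$ with $c=(\gamma'/\gamma)^{1/2}$ for small $h$, and by comparison $K_\gamma$ is a neighborhood of $\infty$. This proves continuity, and (i) follows.

\smallskip
Finally, $K_1$ is the set of minimizers of $Q_1$, and $\infty\notin K_\gamma$ if $\gamma\kappa_0>0$. Let $\kappa_0=0$. Then $\mu_\gamma\le\eta_\gamma^+$ gives $\Gamma\le\alpha/\rho$, while $\mu_\gamma=\eta_\gamma$ and $K_\gamma=\hR$ for $\gamma\le\inf(\alpha/\rho)$. This proves (ii).
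\end{proof}

\subsection{Realization of the phase diagrams}

All systems in this subsection are weakly admissible. We first show that a small perturbation concentrated near one point affects $\Gamma$ only near that point.

\begin{lemma}\label{lem:stab}
Let $(\alpha_l,\rho_l)$ and $(\alpha,\rho)$ be systems such that $\alpha_l/\alpha\to1$ and $\rho_l/\rho\to1$ uniformly outside every neighborhood of a point $\xi\in\R$. Then their functions $\Gamma^{(l)}$ tend to $\Gamma$ uniformly outside every neighborhood of $\xi$.
\end{lemma}
\begin{proof}
Fix $\gamma<1$. By Scheff\'e's lemma, $\eta_{l,\gamma}\to\eta_\gamma$ in $L^1$. Both $\mu_{l,\gamma}$ and $\mu_\gamma$ are dominated by the solution with data $(\max(\eta_{l,\gamma},\eta_\gamma),0)$. Comparing masses, as in \cite{CT}, we get $\|\mu_{l,\gamma}-\mu_\gamma\|_1\le\|\eta_{l,\gamma}-\eta_\gamma\|_1\to0$. Away from $\xi$, all these densities have a common majorant in $\DD$, so their potentials converge locally uniformly in $\C\setminus\{\xi\}$. The constants $F$ converge too, since for large $l$ the two supports meet within a fixed compact subset of $\R\setminus\{\xi\}$. Thus $v_{l,\gamma}\to v_\gamma$ locally uniformly in $\C\setminus\{\xi\}$.

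Let $I$ be an open interval centered at $\xi$. There is $\phi\in\WW$, with charge $\psi\in\DD$, which is positive on $\HH\cup I$ and zero on $\hR\setminus I$. To see this, take an attractor at $2i$ and a repellent at $i$. By Theorem \ref{thm:main}, the function $\Gamma$ of this symmetric system has its only maximum at $\infty$ and its only minimum at $0$. So it suffices to dilate and translate its function $v_\gamma$, with $\gamma$ close to $1$.

Let $B$ be a closed disk centered at $\xi$ with $B\cap\R\subset I$. Given $\gamma<\gamma'<1$, choose $\tau>0$ with $2\tau|\psi|\le(\gamma'-\gamma)\rho$, and put
$$w=v_{\gamma'}-v_{l,\gamma}+\tau\phi .$$
For large $l$, $w>0$ on $\partial B\cap\bH$. At real points outside $B$ where $w<0$ we have $v_{l,\gamma}>0$, so the charge of $w$ there is
$$\mu_{\gamma'}+\eta_{l,\gamma}-\eta_{\gamma'}+\tau\psi\ge\big(\tfrac12(\gamma'-\gamma)-o(1)\big)\rho\ge0 .$$
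By Lemma \ref{lem:min}, $w\ge0$ outside $B$, so $K_{\gamma'}\setminus I\subset K_{l,\gamma}$. Exchanging the two systems gives $K_{l,\gamma'}\setminus I\subset K_\gamma$. It remains to let $\gamma,\gamma'$ run over consecutive points of a fine partition of $[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Necessity is contained in Theorem \ref{thm:main}. For sufficiency, let $\mathcal A_m$ be the set of vectors $\mathbf g=(g_1,G_1,\dots,g_m,G_m)$ satisfying \eqref{alt}. We prove the following claim by induction on $m$.

\smallskip
{\it Given a compact set $A\subset\mathcal A_m$ and $\eps>0$, there is a system with one attractor and $m$ repellents, depending continuously on $\mathbf g\in A$, whose function $\Gamma$ has exactly $m$ local maxima, all at finite points. Its phase diagram $\Psi(\mathbf g)$, listed from the minimum on the arc between maxima that contains $\infty$, satisfies $|\Psi(\mathbf g)-\mathbf g|\le\eps$, and $|\Gamma(\infty)-g_1|\le\eps$.}

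\smallskip
By \eqref{ratio}, $\Gamma$ then depends continuously on $\mathbf g$ in the uniform norm. Since the number of extrema is constant, their positions and values are continuous as well.

For $m=1$, put the repellent at $i$ and the attractor at $i\beta$, where $\beta^{1-s}=g_1$. Then $\inf(\alpha/\rho)=g_1$ is the limit of $\alpha/\rho$ at $\infty$, and the claim holds.

For $m\ge2$, take $\eps$ small compared with the differences of consecutive entries of the vectors in $A$, and apply the claim to the vectors
$$(g_1,G_1,\dots,g_{m-1},\max(G_{m-1},G_m))\in\mathcal A_{m-1}.$$
Let $y$ be the last maximum point of the resulting $\Gamma$. Define $\xi$ by $\Gamma(\xi)=\Gamma(y)-|G_m-G_{m-1}|$, on the increasing branch ending at $y$ if $G_{m-1}\le G_m$, and on the decreasing branch starting at $y$ otherwise. This point exists and depends continuously on $\mathbf g$. It is finite, because if the branch contains $\infty$, then $\Gamma(\xi)>g_1+\eps\ge\Gamma(\infty)$. Fix $h>0$ so that $\Gamma$ oscillates by at most $\eps$ on $I=[\xi-h,\xi+h]$, for all $\mathbf g\in A$.

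We add a repellent, replacing $\rho$ by $\tilde\rho=(1-e)\rho+eP_{\xi+i\delta}$. By Lemma \ref{lem:stab} and the compactness of $A$, there is $e_0\in(0,\eps)$ such that $|\tilde\Gamma-\Gamma|\le\eps$ outside $I$ for all $e\le e_0$, $\delta\le1$ and $\mathbf g\in A$. By \eqref{ratio}, $(1-e)\tilde\Gamma$ is nonincreasing in $e$; in particular, $\tilde\Gamma\le\Gamma+O(\eps)$ everywhere. Since $\tilde\Gamma(\xi)\le\alpha(\xi)/\tilde\rho(\xi)=O(\delta/e)$, we can fix a small $\delta$ such that $\tilde\Gamma(\xi)<g_m$ for $e=e_0$ and all $\mathbf g\in A$. The equation
$$(1-e)\min_I\tilde\Gamma-e=g_m$$
then has a unique solution $e\in(0,e_0)$, which is continuous in $\mathbf g$.

Up to errors $O(\eps)$, the graph of $\tilde\Gamma$ is now that of $\Gamma$ with a notch over $I$, going down to the level $g_m$. The peaks on the two sides of the notch have heights $G_{m-1}+O(\eps)$ and $G_m+O(\eps)$. So $\tilde\Gamma$ has $2m$ extrema with values $\mathbf g+O(\eps)$, and by Theorem \ref{thm:main} it has no others. This proves the claim.

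Finally, let $\mathbf g^*\in\mathcal A_m$. The positive multiples of $\mathcal A_m$ form an open subset of $\R^{2m}$, which contains a closed ball of some radius $r$ centered at $\mathbf g^*$. Extending $\Psi$ by homogeneity, we obtain a continuous map on this ball with $|\Psi(\mathbf g)-\mathbf g|\le r$. By Brouwer's theorem, $\mathbf g\mapsto\mathbf g^*+\mathbf g-\Psi(\mathbf g)$ has a fixed point, at which $\Psi(\mathbf g)=\mathbf g^*$. Since $\Psi$ preserves the largest entry, this point lies in $\mathcal A_m$.
\end{proof}

\section{External field created by one attractor and one repellent}

With the normalization of \cite{OSW}, we now take
$$Q(x)=\gamma k(x-z_2)-k(x-z_1),\qquad z_1=-1+i\beta_1,\quad z_2=1+i\beta_2,\quad\beta_1,\beta_2>0,$$
so that $T=1-\gamma$. In this section the subscript in $\mu_t,S_t,K_t,u_t$ denotes the mass. Let $\mathcal C$ be the semicircle through $z_1$ and $z_2$ with center $x_0\in\R$, and let $x_1<x_2$ be its endpoints. The ratio $\varrho(x)=|x-z_1|/|x-z_2|$ is smallest at $x_1$ and largest at $x_2$, and $\varrho(x_1)\varrho(x_2)=\beta_1/\beta_2$. We set
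\begin{equation}\label{thresholds}
\Gamma_2=\left(\frac{|x_1-z_1|}{|x_1-z_2|}\right)^{1-s},\qquad\Gamma_1=\Gamma_2\,\frac{|x_2-z_2|}{|x_2-z_1|}.
\end{equation}
For $s=0$ these are the thresholds of \cite{OSW}.

\begin{lemma}\label{lem:Qmin}
For $0\le\gamma\le1$, the field $Q$ has a unique global minimizer $x_*$ on $\hR$. It lies in $(-\infty,-1]$, and $Q''(x_*)>0$.
\end{lemma}
\begin{proof}
The case $\gamma=0$ is clear, so let $\gamma>0$. The minimum is not attained at $\infty$, since $Q(x)<Q(\infty)$ for large negative $x$. Reflecting a point $x>-1$ about $-1$ lowers $Q$, and $Q'(-1)>0$. So it suffices to prove that $Q''>0$ at each critical point $x<-1$. Put $d_j=\Re z_j-x$ and $r_j=|x-z_j|$, so that $0<d_1<d_2$. At such a point, $c:=d_1r_1^{-2-s}=\gamma d_2r_2^{-2-s}$ and
$$\frac{Q''(x)}c=\frac1{d_1}-\frac1{d_2}-(2+s)\left(\frac{d_1}{r_1^2}-\frac{d_2}{r_2^2}\right).$$
Since $\gamma\le1$ and $-s/(2+s)<1$,
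$$\frac{d_1}{r_1^2}\le\left(\frac{d_2}{d_1}\right)^{-s/(2+s)}\frac{d_2}{r_2^2}\le\frac{d_2}{r_2^2}+\frac{|s|}{2+s}\left(\frac{d_2}{d_1}-1\right)\frac1{d_2}.$$
Hence $Q''(x)\ge c(1-|s|)(1/d_1-1/d_2)>0$.
\end{proof}

\subsection{Equilibrium measures supported on one interval}

Put $\sigma=(1-s)/2\in(0,1)$. For $a<b$ and $z\in\HH$, let $\ell=b-a$, $r_a=|z-a|$, $r_b=|z-b|$, and let $\theta$ be the angle under which $\R\setminus[a,b]$ is seen from $z$. Define
$$E=\frac{(r_a+r_b)^2-\ell^2}4=r_ar_b\sin^2\frac\theta2,\qquad M_-(z)=\frac{E^\sigma}{r_a},\qquad M_+(z)=\frac{E^\sigma}{r_b},$$
and the following functions of $(a,b)$ and $\gamma$:
$$\Phi_\pm=\gamma M_\pm(z_2)-M_\pm(z_1),\qquad q=\frac{\Phi_+-\Phi_-}\ell,\qquad Y=\partial_b\Phi_+ .$$
From $\partial_b\log E=(r_b-r_a)/(\ell r_b)$ and $\partial_a\log E=(r_b-r_a)/(\ell r_a)$ we get $\partial_b\Phi_-=\partial_a\Phi_+=-\sigma q$. Consequently,
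\begin{equation}\label{ident}
Y=\ell\,\partial_bq+(1-\sigma)q,\qquad-\partial_a\Phi_-=\ell\,\partial_aq-(1-\sigma)q,\qquad\partial_aY=-\sigma\partial_bq .
\end{equation}
Let $\omega$ be the unweighted equilibrium measure of $[a,b]$, and let $W_\ell$ be the value of $V^\omega$ on $[a,b]$; see Section \ref{sec:int}. The Mhaskar--Saff functional, cf.\ \cite{ST,BDO}, is
$$\FF(a,b)=tW_\ell+\int Q\,d\omega=tW_\ell+\gamma V^\omega(z_2)-V^\omega(z_1).$$
Put $H=\ell^s(\FF-F)$, and let $\lambda=-sF$ if $s\ne0$ and $\lambda=\kappa$ if $s=0$. Dilate $b,z_1,z_2$ about $a$. By homogeneity and \eqref{radial}, $\ell\partial_b\FF-\Phi_+$ equals $-s\FF$ if $s\neq0$, and $\kappa$ if $s=0$. The same can be done about $b$, and we find
\begin{equation}\label{dH}
\partial_bH=\ell^{s-1}(\Phi_++\lambda),\qquad\partial_aH=-\ell^{s-1}(\Phi_-+\lambda).
\end{equation}
In particular $q=(\partial_a+\partial_b)\FF=\int Q'd\omega$. Thus $q$ extends smoothly to $a=b$, where $\partial_bq=Q''/2$.

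\begin{lemma}\label{lem:one}
Suppose that $S_t=[a,b]$ is a bounded interval. Then:
\begin{itemize}
\item[(i)] $(a,b)$ is the unique minimizer of $\FF$, and $\Phi_+=\Phi_-=-\lambda$ and $q=0$ there.
\item[(ii)] $\Phi_+(a,\cdot)$ is strictly increasing near $b$, and $\partial_aq(a,b)\ge0$.
\item[(iii)] If $u_t(x)=0$ for some $x>b$, then $Y(a,e)<0$ for some $e\in(b,x)$.
\item[(iv)] If $Y=\partial_bY=0$ at $(a,b)$, then $u_t(x)=O((x-b)^{(7-s)/2})$ as $x\downarrow b$.
\end{itemize}
\end{lemma}
\begin{proof}
For an arbitrary interval, Fubini's theorem gives
$$\FF-F=\int u_t\,d\omega+\int(W_\ell-V^\omega)\,d\mu_t\ge0 .$$
Equality holds exactly when the interval contains $S_t$ and is contained in $K_t$. As $K_t\setminus S_t$ is finite, (i) follows from \eqref{dH}. The analytic function $\Phi_+(a,\cdot)+\lambda$ then changes sign from $-$ to $+$ at $b$, so it increases near $b$. Likewise $\partial_a\Phi_-\le0$, and \eqref{ident} gives (ii). For $e\ge b$,
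\begin{equation}\label{abel}
H(a,e)=c\int_b^eu_t(y)(y-a)^{-\sigma}(e-y)^{-\sigma}dy,\qquad c>0.
\end{equation}
In (iii), $u_t$ is nonnegative and smooth near $x$, so $u_t(y)=O((y-x)^2)$. We may therefore differentiate \eqref{abel} under the integral sign at $e=x$, and the derivative is negative. Hence $\Phi_+(a,x)<-\lambda=\Phi_+(a,b)$, which proves (iii). In (iv), $H(a,\cdot)$ is analytic with a zero of order at least $4$ at $b$. Inverting the Abel transform \eqref{abel} term by term gives $u_t(x)=O((x-b)^{3+\sigma})$.
\end{proof}

When the estimate in (iv) holds at one of the endpoints, we say that a {\it type III singularity} occurs. The generic exponent is $(3-s)/2$. For $s=0$ this is the usual notion \cite{MOR,OS}, in which the density is $O(|x-b|^{5/2})$. The next lemma will show that a two-cut phase can emerge from such a singularity only in the direction of increasing $\gamma$.

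\begin{lemma}\label{lem:alg}
Let $\gamma\ge0$, and suppose that $q=Y=0$ at $(a,b)$. Then $\gamma>0$ and $\partial_aq\ne0$. If moreover $\partial_bY=0$, then $\partial_\gamma Y=\partial_bM_+(z_2)<0$.
\end{lemma}
\begin{proof}
Put $R=r_a/r_b$ and $X=\ell\Re(z-b)/r_b^2$, with an index $j$ for the values at $z_j$. We have $R^2=1+2X+\ell^2/r_b^2$. So $(R,X)$ determines $z$, and the triangle inequality gives $X<R-1$. Also $\ell\partial_b\log M_+=X-\sigma(R-1)$.

If $\gamma=0$, then $q=0$ gives $R_1=1$, whence $X_1<0$ and $Y>0$. So $\gamma>0$. Since $q=0$ and $\Re z_1\ne\Re z_2$, the numbers $R_1-1$ and $R_2-1$ are nonzero and have the same sign. For $R\neq1$, let
$$\Delta=M_+-M_-,\qquad D=R\left(\frac X{R-1}-\sigma\right).$$
Then $\ell\partial_bM_+=D\Delta$, and therefore
\begin{equation}\label{YD}
\ell Y=(D_2-D_1)\Delta_1+D_2\,\ell q .
\end{equation}
Thus $D_1=D_2=:D$, which forces $R_1\ne R_2$. The inequality $X<R-1$ reads
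\begin{equation}\label{sign}
(R-1)\big((1-\sigma)R-D\big)>0 .
\end{equation}
With this fixed $D$, it holds at $R_1$ and $R_2$, and hence for all $R$ between them.

A direct computation gives $\ell\partial_aM_-=f(R,D)\Delta$, where
$$f(R,D)=(1-\sigma)(R^{-1}+R^{-2})-DR^{-3}.$$
By \eqref{sign},
$$R^4\partial_Rf=3\big(D-(1-\sigma)R\big)+(1-\sigma)R(1-R)$$
does not vanish between $R_1$ and $R_2$. Hence $\ell\partial_a\Phi_-=(f(R_2,D)-f(R_1,D))\Delta_1\ne0$, and $\partial_aq\ne0$ by \eqref{ident}.

Next, $\ell\partial_bR=RX$ and $\ell\partial_bX=2X^2+3X+1-R^2$. Substituting $X=(R-1)(\sigma+D/R)$, we get $\ell\partial_bD=\varphi(R,D)$, where
$$\varphi(R,D)=2D^2+(3-5\sigma)D-\frac{3D^2}R+\big(3\sigma D-(1-\sigma)(1-2\sigma)\big)R-(1-\sigma^2)R^2 .$$
Suppose that $\partial_bY=0$. Since $q=\partial_bq=0$, differentiating \eqref{YD} gives $\varphi(R_1,D)=\varphi(R_2,D)$. Now
$$\partial_R\varphi=\frac{3D^2}{R^2}+3\sigma D-(1-\sigma)(1-2\sigma)-2(1-\sigma^2)R$$
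increases with $D\ge0$, and equals $(1-\sigma)(2-\sigma)(1-R)$ at $D=(1-\sigma)R$. If $D\ge0$, then by \eqref{sign} it has the sign of $1-R$ between $R_1$ and $R_2$, contradicting Rolle's theorem. So $D<0$. Then \eqref{sign} gives $R_2>1$, so $\Delta_2>0$ and $\partial_bM_+(z_2)<0$.
\end{proof}

\subsection{The weakly admissible case $t=T$}

\begin{theorem}\label{thm:pairT}
Let $-1<s<1$, and let $\Gamma_1,\Gamma_2$ be given by \eqref{thresholds}. The support evolves with $\gamma$ as follows.
\begin{itemize}
\item {\bf Phase 1:} For $0\le\gamma\le\Gamma_1$, $\mu_T=P_{z_1}-\gamma P_{z_2}$ and $S_T=\hR$. At $\gamma=\Gamma_1$ the density vanishes at $x_2$.
\item {\bf Phase 2:} For $\Gamma_1<\gamma<\Gamma_2$, $S_T$ is the complement of a bounded interval $(a_1,a_2)\ni x_2$. If $\theta_j$ is the angle under which this interval is seen from $z_j$, then
\begin{equation}\label{ends}
\varrho(a_1)=\varrho(a_2),\qquad\gamma=\varrho(a_1)^{-s}\left(\frac{\sin(\theta_1/2)}{\sin(\theta_2/2)}\right)^{1-s}.
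\end{equation}
The first equation says that $\mathcal C$ is an Apollonius circle of $a_1$ and $a_2$.
\item {\bf Transition:} For $\gamma=\Gamma_2$, $S_T\cap\R=(-\infty,x_0]$, whatever the value of $s$.
\item {\bf Phase 3:} For $\Gamma_2<\gamma<1$, $S_T$ is the bounded interval that minimizes $\FF$. As $\gamma\to1$, it shrinks to the minimizer of $k(x-z_2)-k(x-z_1)$.
\end{itemize}
\end{theorem}
\begin{proof}
By Theorem \ref{thm:main}, $\Gamma$ has one minimum and one maximum. Since $\alpha/\rho=(\beta_1/\beta_2)^{1-s}\varrho^{s-2}$, the minimum is $\Gamma_1$, attained at $x_2$. By Lemma \ref{lem:Qmin}, the maximum is attained at a finite point to the left of $x_2$. Together with Lemma \ref{lem:one}(i), this gives the three phases, with a half-line $(-\infty,a_1]$ at $\gamma=\Gamma(\infty)$. It remains to prove \eqref{ends} and to identify this transition.

Let $\Gamma_1<\gamma\le\Gamma(\infty)$, with $a_2=\infty$ and $\varrho(\infty)=1$ in the limit case. Then $F=-u_T(\infty)=0$. We use a Kelvin transform, as is done for point charges on spheres in \cite{BDS}. Move the origin to $x_2$ and put $z^*=1/\bar z$, so that $|z^*-x^*|=|z-x|/(|z||x|)$. Let $\mu^*$ be the image of $|x|^{-s}\mu_T$, and let
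$$Q^*(x)=\gamma|z_2|^{-s}k(x-z_2^*)-|z_1|^{-s}k(x-z_1^*).$$
Then $(V^{\mu^*}+Q^*)(x^*)=|x|^su_T(x)$, up to an additive constant when $s=0$. So $\mu^*$ is supported on a bounded interval and satisfies \eqref{frost} for $x^*\ne0$, with $\lambda=0$. The proof of $\Phi_\pm=-\lambda$ used only \eqref{frost}, and therefore
$$\gamma|z_2|^{-s}M_\pm(z_2^*)=|z_1|^{-s}M_\pm(z_1^*).$$
The angles $\theta_j$ are multiples of harmonic measures, so the inversion preserves them. The last equations become
$$\gamma=\frac{(\varrho(a_1)\varrho(a_2))^\sigma}{\varrho(a_i)}\left(\frac{\sin(\theta_1/2)}{\sin(\theta_2/2)}\right)^{2\sigma},\qquad i=1,2,$$
which is \eqref{ends}. If $a_2=\infty$, then $\varrho(a_1)=1$, that is, $a_1=x_0$. In that case $\sin(\theta_j/2)=|z_j-x_1|/(x_2-x_1)$, and so $\Gamma(\infty)=\Gamma_2$.
\end{proof}

\subsection{The admissible case $t<T$}

For $0<t<T$ there are three charges, including $\infty$. By Theorem \ref{thm:main}, $K_t$ is a compact subset of $\R$ with at most two components, and $S_t$ is obtained from it by deleting isolated points.

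\begin{theorem}\label{thm:pairt}
Let $-1<s<1$. There is $\tilde\Gamma_0\in(0,\Gamma_1)$ such that the following holds for $0<t<T$.
\begin{itemize}
\item If $\gamma\le\tilde\Gamma_0$ or $\gamma\ge\Gamma_2$, then $S_t$ is always an interval.
\item If $\tilde\Gamma_0<\gamma<\Gamma_1$, there are $0<t_1<t_2<T$ such that $S_t$ consists of two intervals for $t_1<t<t_2$, and of one interval otherwise.
\item If $\Gamma_1\le\gamma<\Gamma_2$, the same is true with $t_2=T$.
\end{itemize}
For $\gamma=\tilde\Gamma_0$, a type III singularity occurs at some $t\in(0,T)$.
\end{theorem}
\begin{proof}
Let $\Lambda$ be the set of $\gamma\in[0,1)$ for which $S_t$ is disconnected for some $t\in(0,T)$. Here $S_t$ is disconnected exactly when $\mu_t$ has mass on both sides of a real point where $u_t>0$. By Proposition \ref{prop:eq}(c) this condition is open in $(\gamma,t)$, so $\Lambda$ is open. Also $0\notin\Lambda$, as there are then only two charges. If $\gamma\notin\Lambda$, then $K_t=S_t$ is an interval for $0<t<T$. Indeed $K_t\subset S_{t'}$ for $t'>t$, and a gap of $K_t$ would persist for $t'$ close to $t$.

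\smallskip
{\it Step 1: $[\Gamma_1,\Gamma_2)\subset\Lambda\subset(0,\Gamma_2)$.} For $\gamma>\Gamma_2$, the set $\{u_T>0\}$ is connected by Lemma \ref{lem:nodal}, and it contains $z_2$ and $\infty$. Since $u_t\ge u_T$, Lemma \ref{lem:count} applies to $u_t$ with $W=\{z_2\}$, so $K_t$ is connected. As $\Lambda$ is open, $\Lambda\subset(0,\Gamma_2)$.

For $\Gamma_1\le\gamma<\Gamma_2$, we claim that $u_t(x_2)>0$ for all $t<T$. For $\gamma>\Gamma_1$ this follows from $u_t\ge u_T$. For $\gamma=\Gamma_1$, Lemma \ref{lem:min} gives $u_t-u_T>0$ on a small circle around $z_2$. Let $u'$ be the weakly admissible total potential for a slightly larger $\gamma'$. Then $w=u_t-u'$ is still positive on the circle, and outside it the charge of $w$ is nonnegative on $\{w<0\}$. Hence $u_t(x_2)\ge u'(x_2)>0$, as claimed. Since $\mu_T$ has mass on both sides of $x_2$, $S_t$ is disconnected for all $t$ close to $T$.

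\smallskip
{\it Step 2: the two-cut masses.} Let $S_{t'}$ be disconnected, and take $y_0<x<y_1$ with $y_0,y_1\in S_{t'}$ and $u_{t'}(x)>0$. We claim that if $t'<t''<T$ and $S_{t''}\supset[y_0,y_1]$, then $S_{t''}$ is connected. Otherwise it has a gap, say on the right, and there are $y_1<x'<y_2$ with $u_{t''}(x')>0$ and $y_2\in S_{t''}$. The points $x,y_1,x',y_2,\infty,y_0$ and the potentials $u_{t'},u_{t''},u_{t''}$ then contradict Lemma \ref{lem:count}.

Since $S_t$ increases with $t$, it follows that for $\gamma\in\Lambda$ the two-cut masses form an open interval $(t_1,t_2)$. If $\gamma<\Gamma_1$, then $\eta\ge\eps P_{z_1}$ for some $\eps>0$. The support for the data $(\eps P_{z_1},\kappa)$ is an interval, which exhausts $\R$ as $\kappa\to0$. By comparison, $S_t\supset[y_0,y_1]$ for $t$ near $T$, so $t_2<T$.

As $t$ decreases from $t'$ to $t_1$, the point $x$ stays outside $K_t$, and each component of $S_{t'}$ contains a component of $S_t$, by the claim applied to $t$ and $t'$. By continuity, $K_{t_1}$ meets both sides of $x$. Hence $t_1>0$ by Lemma \ref{lem:Qmin}, and $K_{t_1}$ consists of the interval $S_{t_1}$ and one isolated point.

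\smallskip
{\it Step 3: the boundary of $\Lambda$.} Let $\gamma_l\in\Lambda$ tend to $\bar\gamma\in[0,\Gamma_1)\setminus\Lambda$. We show that $\bar\gamma>0$, that a type III singularity occurs for $\bar\gamma$, and that $\gamma_l>\bar\gamma$ along a subsequence. The last assertion means that no component of $\Lambda$ has its right endpoint below $\Gamma_1$. With Step 1 this gives $\Lambda=(\tilde\Gamma_0,\Gamma_2)$, and completes the proof.

Let $[a_l,b_l]$ be the support at the mass $t_1(\gamma_l)$. Passing to a subsequence, assume that these masses tend to $\bar t\in[0,1-\bar\gamma]$, and that the isolated contact point is always on the same side. The rest of the argument does not depend on the order of $\Re z_1$ and $\Re z_2$, so after a reflection we may take this to be the right side. By Lemma \ref{lem:one}, there is $e_l$ between $b_l$ and the isolated point such that
\begin{equation}\label{birth}
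q(a_l,b_l)=0,\qquad Y(a_l,e_l)<0\qquad(\gamma=\gamma_l).
\end{equation}

Suppose first that $\bar t=1-\bar\gamma$. The limit measure has full support, so $a_l\to-\infty$ and $e_l\to+\infty$. For the intervals $[a_l,e_l]$ and $z=z_j$, we have $\theta\sim\beta_j(1/r_a+1/r_b)$, and hence $M_+(z_2)/M_+(z_1)\to(\beta_2/\beta_1)^{1-s}$. Moreover,
$$r_b\,\partial_b\log M_+=\frac{\Re(z-b)}{r_b}-\sigma\frac{r_a-r_b}\ell\le\sigma-1+o(1),$$
and the values of this bounded expression at $z_1$ and $z_2$ differ by $o(1)$. So both derivatives $\partial_bM_+(z_j)$ are negative, and their ratio tends to $(\beta_2/\beta_1)^{1-s}$. Since $\bar\gamma<\Gamma_1\le(\beta_1/\beta_2)^{1-s}$, we get $Y(a_l,e_l)>0$ for large $l$, contrary to \eqref{birth}.

Thus $\bar t<1-\bar\gamma$. By comparison with a single attractor, the contact sets remain bounded. The limit contact set is an interval $[\bar a,\bar b]$, equal to the support if $\bar t>0$ and to $\{x_*\}$ if $\bar t=0$. Proposition \ref{prop:eq}(c) gives $a_l\to\bar a$ and $b_l,e_l\to\bar b$. If $\partial_bq>0$ at $(\bar\gamma,\bar a,\bar b)$, then $q$ and $\partial_bq$ are positive at $(\gamma_l,a_l,e_l)$ for large $l$, and \eqref{ident} contradicts \eqref{birth}. By Lemma \ref{lem:Qmin}, this excludes $\bar t=0$. So $\bar t>0$ and $Y(\bar a,\bar b)\le0$. By Lemma \ref{lem:one}(ii), $Y(\bar a,\cdot)\ge0$ near $\bar b$, and therefore $Y=\partial_bY=0$ at the limit point. This is a type III singularity. Lemmas \ref{lem:one}(ii) and \ref{lem:alg} give
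$$\bar\gamma>0,\qquad\partial_aq>0,\qquad\partial_\gamma Y<0\qquad\text{at }(\bar\gamma,\bar a,\bar b).$$

Near this point, solve $q=0$ as $a=A(\gamma,b)$, with $A$ analytic. Let $\tilde Y(\gamma,b)$ be the restriction of $Y$ to this surface, so that $\tilde Y=-\ell\,\partial_aq\,\partial_bA$. Since $\partial_b(\ell^{1-\sigma}q)=\ell^{-\sigma}Y$, the function $q(\bar a,\cdot)$ changes sign from $-$ to $+$ at $\bar b$ when $\gamma=\bar\gamma$. So the analytic function $A(\bar\gamma,\cdot)$ decreases near $\bar b$, and $\tilde Y(\bar\gamma,\cdot)\ge0$ there. At the limit point $\partial_aY=0$ by \eqref{ident}, so $\partial_\gamma\tilde Y<0$ in a neighborhood of $(\bar\gamma,\bar b)$.

Suppose that $\gamma_l<\bar\gamma$ for some large $l$. Then $\tilde Y(\gamma_l,\cdot)>0$ on a fixed neighborhood of $\bar b$. Hence $a':=A(\gamma_l,e_l)<A(\gamma_l,b_l)=a_l$ and $Y(a',e_l)>0$. On the segment $[a',a_l]\times\{e_l\}$ we have $q\ge0$, and by \eqref{ident},
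$$\partial_a(\ell^{-\sigma}Y)=\sigma(1-\sigma)\ell^{-1-\sigma}q\ge0 .$$
Therefore $Y(a_l,e_l)>0$, which again contradicts \eqref{birth}.
\end{proof}

\begin{remark}
It was also expected in \cite[Remark 3.2]{OSW} that $\tilde\Gamma_0$ is smaller than the value $\Gamma_0$ at which $Q$ acquires a second minimum. This is true. Let $\gamma\le\tilde\Gamma_0$ and $x>x_*$. At the smallest $t$ with $x\in K_t$, the point $x$ is the right endpoint of $S_t$. To the right of $x$ we have $u_t\ge0$, while the derivative of $V^{\mu_t}$ is negative and bounded away from $0$ near $x$. So $Q'(x)>0$, and similarly $Q'<0$ to the left of $x_*$. By Lemma \ref{lem:Qmin}, $Q$ still has a single critical point for $\gamma$ slightly larger than $\tilde\Gamma_0$. The picture suggested in \cite{OSW} thus holds, with the necessary restriction $\gamma<\Gamma_2$.
\end{remark}

\section{Auxiliary results from potential theory}

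The results of this section are versions of classical principles; compare \cite{La,ST}, \cite[Section 4]{OSW} and \cite{DOSW}. We give proofs in order to cover all $s\in(-1,1)$ and the point at infinity.

\subsection{Densities and balayage}\label{sec:bal}

Let $\DD$ be the space of measurable functions on $\R$ with $|\nu(x)|\le C(1+|x|)^{s-2}$ for some $C$, identified with signed measures. Their potentials are continuous on $\C$, and
\begin{equation}\label{asym}
V^\nu(z)=\nu(\R)k(z)+o(\min(1,|z|^{-s})),\qquad z\to\infty,
\end{equation}
uniformly for a given $C$. Indeed, splitting the integral of $k(z-x)-k(z)$ at $|x|=|z|/2$ bounds the error by $O(|z|^{-1-s}+|z|^{-1}\log|z|)$.

With $c_s$ chosen so that $P_\zeta$ has mass $1$, we have $V^{P_\zeta}(x)=k(x-\zeta)$ for $x\in\R$. For $0\le s<1$ this is \cite[Lemma 3.1]{BDO}, and it extends to $s<0$ by analyticity in $s$.

\subsection{A minimum principle}\label{sec:min}

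Write $z=x+iy$. Off the support of a measure on $\R$, its potential is real analytic, even in $y$, and solves
\begin{equation}\label{pde}
y\Delta w+s\,\partial_yw=0 .
\end{equation}
For any such solution $w=\sum w_j(x)y^{2j}$ near the axis, we have
\begin{equation}\label{uc}
(2j+2)(2j+1+s)\,w_{j+1}=-w_j'' .
\end{equation}
So $w$ is determined by its values on a real interval.

For $\zeta\in\HH$, we use the classical fundamental solution (cf.\ \cite{We})
\begin{equation}\label{defN}
N(z,\zeta)=k(z-\bar\zeta)\;{}_2F_1\left(\frac s2,\frac s2;s;\frac{4\Im z\Im\zeta}{|z-\bar\zeta|^2}\right),\qquad s\ne0,
\end{equation}
with $N(z,\zeta)=\frac12(k(z-\zeta)+k(z-\bar\zeta))$ for $s=0$. Off $\{\zeta,\bar\zeta\}$ it is analytic, even in $y$ by Pfaff's transformation, and solves \eqref{pde}, which reduces to the hypergeometric equation. It equals $k(x-\zeta)$ on $\R$ and $k(z)+O(|z|^{-1-s})$ at infinity. It tends to $+\infty$ at $\zeta$, because the hypergeometric factor diverges there with the sign of $s$.

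Let $\WW$ be the space of functions
$$w=V^\nu+\sum_jc_jN(\cdot,\zeta_j)+C,\qquad\nu\in\DD,\quad\zeta_j\in\HH,\quad c_j,C\in\R,$$
the sum being finite. They are continuous maps from $\bH$ to $[-\infty,+\infty]$. The {\it charge} of $w$ is the signed measure
$$\nu+\sum_jc_j\delta_{\zeta_j}+c_\infty\delta_\infty,\qquad c_\infty=-\nu(\R)-\sum_jc_j .$$
Every point carrying a positive atom is a strict local maximum of $w$; at $\infty$ this follows from \eqref{asym}.

\begin{lemma}\label{lem:min}
Let $w\in\WW$.
\begin{itemize}
\item[(i)] If $w$ has a local minimum at a point of $\bH$ near which its charge is nonnegative, then $w$ is constant.
\item[(ii)] Let $\Omega\subset\bH$ be relatively open. If $w\ge0$ on the relative boundary of $\Omega$, and the charge is nonnegative on $\Omega\cap\{w<0\}$, then $w\ge0$ in $\Omega$ or $w$ is a negative constant.
\item[(iii)] $\nu\le0$ almost everywhere on the set of real local minimum points of $w$. In particular, a constant has zero charge.
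\end{itemize}
\end{lemma}
\begin{proof}
Let $m_r$ denote the mean over $\xi+re^{i\vartheta}$, $0<\vartheta<\pi$, with weight $\sin^s\vartheta$, where $\xi\in\R$. For an even analytic solution of \eqref{pde} in an annulus, the divergence theorem shows that $m_r=A+Bk(r)$, with $B=0$ in a disk. The behavior at infinity then shows that the mean of $N(\cdot,\zeta)$ is $k(\max(r,|\zeta-\xi|))$. The same holds for $k(\cdot-\zeta)$ with $\zeta$ real. Hence, for small $r$,
$$m_r(w)=w(\xi)-\int_0^r\nu([\xi-\tau,\xi+\tau])\,\tau^{-1-s}d\tau .$$
At Lebesgue points of $\nu$, this gives (iii). If $c_\infty=0$, $\xi=0$ and $r$ is large, then
$$m_r(w)=w(\infty)-\int_{|x|>r}(k(r)-k(x))\,d\nu(x).$$
In (i), the minimum point carries no atom. If it lies on $\hR$, the two formulas show that $w$ is constant near it. If it lies in $\HH$, Hopf's maximum principle gives the same conclusion. By analyticity $w$ is constant. Assertion (ii) follows from (i) and the compactness of $\bH$.
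\end{proof}

\subsection{Existence, comparison and continuity}

Let $\eta\in\DD$ and $0\le\kappa\le\eta(\R)$. A {\it solution with data} $(\eta,\kappa)$ is a nonnegative $\mu\in\DD$ of mass $t=\eta(\R)-\kappa$ such that
$$v=V^{\mu-\eta}-F,\qquad F=\inf_\R V^{\mu-\eta},$$
vanishes on the support $S$ of $\mu$. The contact set $K=\{x\in\hR:v(x)=0\}$ is then nonempty, and $v\ge0$ on $\bH$ by Lemma \ref{lem:min}.

\begin{proposition}\label{prop:eq}
\begin{itemize}
\item[(a)] There is a unique solution, and it is the equilibrium measure of mass $t$ in the field $-V^\eta$. Moreover $\mu\le\eta^+$, and $\infty\notin K$ if $\kappa>0$.
\item[(b)] If $\eta_1\le\eta_2$ and $\kappa_1\ge\kappa_2$, then $v_1\ge v_2$ on $\bH$, $K_1\subset K_2$ and $\mu_1\le\mu_2$. If in addition $\eta_1<\eta_2$ everywhere or $\kappa_1>\kappa_2$, then $K_1\subset S_2$.
\item[(c)] If $\eta_l\to\eta$ pointwise, with a common majorant in $\DD$, and $\kappa_l\to\kappa$, then $\mu_l\to\mu$ weakly in $L^1$, $F_l\to F$, and $v_l\to v$ locally uniformly in $\C$.
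\end{itemize}
\end{proposition}
\begin{proof}
We begin with (b), which also gives uniqueness. The charge of $w=v_1-v_2$ is
$$\mu_1-\mu_2+\eta_2-\eta_1+(\kappa_1-\kappa_2)\delta_\infty .$$
It is nonnegative on $\{w<0\}$, where $\mu_2$ has no mass. Since $\inf v_2=0$, $w$ is not a negative constant. So $w\ge0$ and $K_1\subset K_2$. As $w$ attains its minimum on $K_1$, Lemma \ref{lem:min}(iii) gives $\mu_1\le\mu_2$. If $K_1\setminus S_2$ contains a point, Lemma \ref{lem:min}(i) shows that $w$ is constant. Its charge then vanishes, so $\kappa_1=\kappa_2$ and $\eta_1=\eta_2$ almost everywhere near that point.

In (a), existence is trivial for $t=0$. For $t>0$, minimize the weighted energy over the densities $0\le\mu\le\bar\mu:=|\eta|+P_i$ of mass $t$. This set is weakly compact in $L^1$, and the energy is continuous on it. For a minimizer there is a constant $F$ such that $v=V^{\mu-\eta}-F$ satisfies $v\le0$ a.e.\ on $\{\mu>0\}$ and $v\ge0$ a.e.\ on $\{\mu<\bar\mu\}$. On $\{v<0\}$ we thus have $\mu=\bar\mu\ge\eta$, so $v\ge0$ by Lemma \ref{lem:min}(ii). Hence $\mu$ is a solution, and part (iii) of that lemma gives $\mu\le\eta^+$. If $\kappa>0$, then $\infty$ is a strict local maximum of $v$, so $v(\infty)>0$.

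Let $\nu$ be any other positive measure of mass $t$ with absolutely convergent energy. Its weighted energy exceeds that of $\mu$ by
$$2\int v\,d\nu+\int V^{\nu-\mu}d(\nu-\mu).$$
This is positive, because $k$ is strictly positive definite on signed measures of total mass zero with absolutely convergent energy \cite{La,CKL,Ma}.

For (c), the bound $\mu_l\le\eta_l^+$ gives weak compactness. Along a weakly convergent subsequence, the potentials converge locally uniformly. By \eqref{asym}, the bounded functions $V^{\mu_l-\eta_l}+\kappa_lk(\cdot-i)$ converge uniformly on $\R$. Since $k(\cdot-i)$ is bounded above, the infima $F_l$ converge to the infimum for the limit. The limit measure is therefore a solution, and uniqueness concludes the proof.
\end{proof}

\subsection{The equilibrium potential of an interval}\label{sec:int}

Let $d\omega=c\,\ell^{-s}((x-a)(b-x))^{-\sigma}dx$ be the probability measure on $[a,b]$, where $\sigma=(1-s)/2$ and $c$ depends only on $s$. With the notation of Section 3.1, put $p=(r_a+r_b)/2$, so that $E=p^2-\ell^2/4$. Then
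$$V^\omega(z)=U(p),\qquad U'(p)=-E^{\sigma-1}.$$
Indeed, for real $x>b$, Euler's beta integral gives
$$-(V^\omega)'(x)=\int(x-y)^{2\sigma-2}d\omega(y)=((x-a)(x-b))^{\sigma-1}.$$
In elliptic coordinates, with $p=(\ell/2)\cosh\tau$, equation \eqref{pde} for a function of $\tau$ reads $\partial_\tau(\sinh^s\tau\,\partial_\tau U)=0$, and $U$ satisfies it. So the identity holds everywhere, by \eqref{uc} and continuity. In particular, $V^\omega$ equals a constant $W_\ell$ on $[a,b]$ and is smaller elsewhere. Finally, $(z-a)\cdot\nabla p=E/r_b$ and $(z-b)\cdot\nabla p=E/r_a$, so that
\begin{equation}\label{radial}
(z-a)\cdot\nabla V^\omega(z)=-M_+(z),\qquad(z-b)\cdot\nabla V^\omega(z)=-M_-(z).
\end{equation}

\end{document}
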